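# An elementary proof of adaptive estimation with second-order U-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Mukherjee, Robins and Tchetgen Tchetgen showed that Lepski's method, applied to second-order U-statistics, estimates a general class of nonparametric functionals adaptively. We give a short, self-contained proof of their theorem, for the same estimator and in all three smoothness regimes. It uses no exponential inequality for U-statistics or empirical processes. The kernel couples only nearby observations, so after Poissonization the statistic splits into boundedly many sums of independent variables, and a Chernoff bound suffices. We also determine exactly when the theorem's central limit statement holds.

## 1. Previous results and what is new

Adaptive estimation of quadratic functionals costs a logarithmic factor below the smoothness threshold $d/4$. In dimension one, Efromovich and Low [EL] established this in white noise, and Laurent [L] and Giné and Nickl [GN] attained the same rates in the density model. The main theorem of Liu, Mukherjee, Robins and Tchetgen Tchetgen [LMRT, Theorem 2.2] extends the scheme of [GN] to functionals with several estimated nuisance functions.

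The proofs in [L, GN, LMRT] all rest on the exponential inequality for degenerate U-statistics of Giné, Latała and Zinn [GLZ] and Houdré and Reynaud-Bouret [HR], which was itself derived from Talagrand's concentration inequality. In [LMRT], one estimates the four kernel norms in that inequality and derives higher-moment bounds. One then bounds the probability of selecting each resolution and combines these estimates by Hölder's inequality, regime by regime. More recently, Cleanthous, Georgiadis and Lepski [CGL] developed new inequalities for *decoupled* U-statistics and used them for a different estimator, of the $L_2$-norm of a density. I know of no simpler published proof of the theorem of [LMRT].

This paper makes three contributions.

1. **An elementary proof of the required tail bound** (Lemma 1). It uses only the size and support of the kernel. It needs no degeneracy, decoupling, orthogonality or operator norms.
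2. **One estimate for all three regimes.** A deterministic lemma replaces the higher moments and the individual selection probabilities. This gives an oracle inequality and makes the variance hypothesis of [LMRT] unnecessary.
3. **A necessary and sufficient condition for the central limit theorem.** The limiting variance stated in [LMRT] requires a consistency condition on the nuisance estimators. Such a condition holds in their examples but is missing from their statement, and Section 5 shows that it cannot simply be dropped. Our criterion proves their assertion in every case in which it is true.

The outside tools are textbook facts: Hoeffding's inequality for bounded independent summands, independence of a Poisson process on disjoint sets, Stirling's formula, and the continuity theorems for characteristic functions and Laplace transforms.

The individual devices have precedents. Binning of such statistics is used in [RLTV, MTR], and enlarged cubes appear in [CGL]. Splitting a dependent sum into independent families is as in [J]. De-Poissonization at constant cost is classical; see [GMZ]. General concentration results for Poisson U-statistics, proved by other methods, are in [BR, BG]. Measuring the excess of an error over its threshold is familiar from the Goldenshluger–Lepski method [GL].

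## 2. The theorem

We observe $n$ independent copies of $O=(W,X)\sim P$, where $X\in[0,1]^d$ has a density bounded by $B_U$. The target is a real number $\phi=\phi(P)$.

A training sample of size $n_2=n/\log n$ produces functions $\tilde L_1,\tilde L_l,\tilde L_r$, each bounded in absolute value by $B$. They estimate fixed functions $L_1,L_l,L_r$. The remaining observations are $O_1,\dots,O_m$, where $m=n-n_2\sim n$. A subscript $1$ on $\mathbb E$, $\mathbb P$ or $\operatorname{Var}$ means that we condition on the training sample.

**The estimators.** Let $K_k$ be the projection kernel, at resolution $j=\lfloor(\log_2k)/d\rfloor$, of a compactly supported boundary-corrected wavelet basis. We use only that $K_k$ is symmetric and that, for a constant $\kappa$,
$$
|K_k(x,x')|\le \kappa k\,\mathbf 1\{\|x-x'\|_\infty\le\kappa k^{-1/d}\}. \tag{K}
$$
This holds because the level-$j$ basis functions have size $O(2^{jd/2})$, have supports of diameter $O(2^{-j})$, and overlap a bounded number of times. Put
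$$
H_k(o,o')=\tfrac12K_k(x,x')\big[\tilde L_l(o)\tilde L_r(o')+\tilde L_r(o)\tilde L_l(o')\big],
$$
$$
\hat\phi_k=\frac1m\sum_{i\le m}\tilde L_1(O_i)-\frac1{m(m-1)}\sum_{i\ne j\le m}H_k(O_i,O_j).
$$

**The selection rule.** Fix $\delta\in(0,1)$, $\varrho>1$, and $\ell=\ell(m)$ with $\ell\to0$ and $\ell\log m\to\infty$. The grid $\mathcal K$ consists of
$$
k_0=m^{1-\delta},\qquad k_1=m/\log m,\qquad k_2=m/\ell,\qquad k_{i+1}=\varrho k_i\quad(i\ge2),
$$
continued as long as $k_i\le m^2/\log^4m$. It has $O(\log m)$ points. The thresholds $t_k>0$ are given by
$$
t_k^2=\frac{k\,w_k}{m^2},\qquad
w_k=\begin{cases}1/\ell,&k\le k_2,\\ C_L^2\log(k/k_0),&k>k_2.\end{cases}
$$
For large $m$, both $k_i$ and $t_{k_i}$ increase with $i$. Define
$$
\hat k=\min\{k\in\mathcal K:\ |\hat\phi_k-\hat\phi_{k'}|\le t_{k'}\text{ for all }k'\in\mathcal K,\ k'\ge k\},\qquad \hat\phi=\hat\phi_{\hat k}.
$$
This is the estimator of [LMRT].

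**The hypothesis.** Each model $\mathcal P_\theta$ has indices $\tau=f_1(\theta)\in(0,\tau_{\max})$ and $f_2=f_2(\theta)>0$. Write
$$
b_k=k^{-2\tau/d}+n_2^{-f_2}.
$$

> **(A)** For each $P\in\mathcal P_\theta$ there is an event $\mathcal I$, determined by the training sample, on which $|\mathbb E_1\hat\phi_k-\phi|\le C_Ab_k$ for all $k\in\mathcal K$. It satisfies $\mathbb P(\mathcal I^c)\le C_A'n_2^{-\eta}\log n_2$ for some $\eta>2$.

In [LMRT] this is stated for $k=2^{jd}$. Rounding $k$ multiplies $C_A$ by at most $4^{\tau_{\max}}$. Of the probability bound, we use only that $\mathbb P(\mathcal I^c)\le1/m$ for large $n$. We do not assume their variance property (B), which follows from (5) below.

Finally, define
$$
\psi_k(o)=\tilde L_1(o)-2\,\mathbb E_1H_k(o,O),\qquad V_n=\operatorname{Var}_1\psi_{k_1}(O),
$$
and let $r_l(X)=\mathbb E_1[\tilde L_l(O)\mid X]$ and $r_r(X)=\mathbb E_1[\tilde L_r(O)\mid X]$.

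**Theorem.** *There is a constant $C_*=C_*(d,\kappa,B,B_U)$ such that the following holds under (A) for every $C_L\ge C_*$. For all large $n$, uniformly in $\theta$ and $P\in\mathcal P_\theta$,*
$$
\mathbb E(\hat\phi-\phi)^2\le C\min_{k\in\mathcal K}\Big(t_k^2+b_k^2+\frac1m\Big). \tag{1}
$$
*Now fix $\theta$ with $f_2>\min\{4\tau/(4\tau+d),\,1/2\}$.*

*(i) If $\tau<d/4$, then for large $n$,*
$$
\sup_{P\in\mathcal P_\theta}\mathbb E(\hat\phi-\phi)^2\le C\big(n/\sqrt{\log n}\,\big)^{-8\tau/(4\tau+d)}.
$$

*(ii) If $\tau=d/4$, then for large $n$,*
$$
\sup_{P\in\mathcal P_\theta}\mathbb E(\hat\phi-\phi)^2\le C/(n\ell^2).
$$

*(iii) If $\tau>d/4$, then for every $P\in\mathcal P_\theta$ and $v\ge0$,*
$$
\sqrt n(\hat\phi-\phi)\to_d N(0,v)\quad\Longleftrightarrow\quad V_n\to v\text{ in probability}.
$$
*In particular, the limit is $N(0,\operatorname{Var}L_1(O))$ when the nuisance estimators are consistent, in the sense that*
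$$
\mathbb E_1|\tilde L_1(O)-L_1(O)|^2+\mathbb E_1|r_l(X)|+\mathbb E_1|r_r(X)|\to0\quad\text{in probability}. \tag{C}
$$
*The constant $C$ depends only on $d,\kappa,B,B_U,C_A,C_L,\varrho$.*

In the three examples of [LMRT], $\tilde L_l$ and $\tilde L_r$ are residuals, and (C) follows from consistency of the fitted regressions. For instance, $\tilde L_l=(Y-\hat b(X))/\sqrt{\hat g(X)}$ gives $r_l=(b-\hat b)/\sqrt{\hat g}$, where $b(X)=\mathbb E[Y\mid X]$ and $\hat g$ is bounded below.

In the proofs, $n$ is large and $C$ may change from line to line.

## 3. The tail bound

**Lemma 1.** *Let $H$ be a fixed kernel with*
$$
|H(o,o')|\le ak\,\mathbf 1\{\|x-x'\|_\infty\le\kappa k^{-1/d}\},
$$
*and let $U=\frac1{m(m-1)}\sum_{i\ne j\le m}H(O_i,O_j)$. There are $C$ and $m_0$, depending only on $a,\kappa,d,B_U$, such that*
$$
\mathbb P\big(|U-\mathbb EU|>C\sqrt{ku}/m\big)\le Ce^{-u}
$$
*whenever $m\ge m_0$, $\ m\le k\le m^2/\log^4m$ and $1\le u\le6\log m$.*

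**Proof.** Put $\lambda=\sqrt{ku}/m$, so that
$$
m^{-1/2}\le\lambda\le\sqrt6\,(\log m)^{-3/2}.
$$
Extend the sample to an infinite i.i.d. sequence, and let $M\sim\mathrm{Poisson}(m)$ be independent of it. Then $O_1,\dots,O_M$ form a Poisson process.

*Step 1: cut the sum into local pieces.* Let $h=\kappa k^{-1/d}$. Cover $[0,1]^d$ by at most $Ck$ cubes $Q_z=h(z+[0,1)^d)$ with $z\in\mathbb Z^d$. Call $h(z+[-1,2)^d)$ the *block* of $z$, and let $N_z$ be the number of $X_1,\dots,X_M$ in it. Set
$$
Y_z=\frac1{ak}\sum_{i\ne j\le M}\mathbf 1\{X_i\in Q_z\}\,H(O_i,O_j).
$$
Then $Y_z$ depends only on the observations in its block, and $|Y_z|\le N_z(N_z-1)$. The count $N_z$ is Poisson with mean $\mu_z\le Cm/k\le C$. Hence
$$
v_z:=\mathbb E\big[N_z^4e^{N_z}\mathbf 1\{N_z\ge2\}\big]\le\sum_{r\ge2}\frac{r^4(e\mu_z)^r}{r!}\le C\mu_z^2,
\qquad
\Sigma:=\sum_zv_z\le\frac{Cm^2}{k}.
$$

Distinct indices that agree modulo $3$ have disjoint blocks. Each block has probability at most $C/k\le1/4$ under the law of $X$. We can therefore split each residue class into at most two families, each covering probability at most $3/4$: add blocks to the first family until it covers at least $1/4$ or none remain. This gives at most $2\cdot3^d$ families, and within each family the $Y_z$ are independent.

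*Step 2: a Chernoff bound.* For $y=\pm\lambda Y_z$ we have, pointwise,
$$
e^y\,\mathbf 1\{N_z\le1/\lambda\}\le1+y+y^2e^{N_z}.
$$
Indeed, if $N_z\le1/\lambda$, then $|y|\le N_z$ and Taylor's formula applies. Otherwise the left side is zero, while the right side is at least $1+y+y^2>0$. Taking expectations gives
$$
\mathbb E\big[e^y\mathbf 1\{N_z\le1/\lambda\}\big]\le\exp(\mathbb Ey+\lambda^2v_z). \tag{2}
$$
For a family $F$, define
$$
A_F=\Big\{\Big|\sum_{z\in F}(Y_z-\mathbb EY_z)\Big|>\lambda\Sigma+u/\lambda\Big\}.
$$
Multiply (2) over $z\in F$ and apply Markov's inequality, once for each sign. This yields
$$
\mathbb P(A_F)\le2e^{-u}+\sum_z\mathbb P(N_z>1/\lambda)\le2e^{-u}+\Sigma\,e^{-1/\lambda}\le3e^{-u}.
$$
The last step holds for large $m$, because $\Sigma\le Cm$, $\ 1/\lambda\ge(\log m)^{3/2}/\sqrt6$ and $e^{-u}\ge m^{-6}$.

*Step 3: return to sample size $m$.* Let $M'$ count the observations outside the blocks of $F$. It is Poisson with mean at least $m/4$, and it is independent of the observations inside those blocks. Conditioning on the observations inside, and then using Stirling's formula, gives
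$$
\mathbb P(A_F,\ M=m)\le\mathbb P(A_F)\max_r\mathbb P(M'=r)\le Ce^{-u}m^{-1/2}\le Ce^{-u}\,\mathbb P(M=m).
$$
So, given $M=m$, with probability at least $1-Ce^{-u}$ none of the events $A_F$ occurs.

When $M=m$ we have $ak\sum_zY_z=m(m-1)U$. Also $ak\sum_z\mathbb EY_z=m^2\,\mathbb EU$, since $\mathbb E[M(M-1)]=m^2$. Thus, if no $A_F$ occurs,
$$
|m(m-1)U-m^2\,\mathbb EU|\le Ck(\lambda\Sigma+u/\lambda)\le Cm^2\lambda.
$$
Since $|\mathbb EU|\le aB_U(2\kappa)^d$, it follows that $|U-\mathbb EU|\le C\lambda+C/m\le C\lambda$. ∎

## 4. Proof of the theorem

### 4.1 A deterministic lemma

For $k\in\mathcal K$, let
$$
\Delta_k=\max_{k'\in\mathcal K,\ k'\ge k}\big(|\hat\phi_{k'}-\phi|-t_{k'}/4\big)_+.
$$

**Lemma 2.** *For every $k\in\mathcal K$, we have $|\hat\phi-\phi|\le\frac54t_k+2\Delta_k$. Moreover, if $\hat k>k$, then $t_{\hat k}<4\Delta_k$.*

**Proof.** If $\hat k\le k$, then
$$
|\hat\phi-\phi|\le t_k+|\hat\phi_k-\phi|\le\tfrac54t_k+\Delta_k.
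$$
If $\hat k>k$, the grid point $k^-\ge k$ just before $\hat k$ was rejected. So for some $k'\ge\hat k$,
$$
t_{k'}<|\hat\phi_{k^-}-\hat\phi_{k'}|\le t_{k'}/2+2\Delta_k.
$$
Hence $t_{\hat k}\le t_{k'}<4\Delta_k$, and $|\hat\phi-\phi|\le t_{\hat k}/4+\Delta_k\le2\Delta_k$. ∎

### 4.2 The main estimate

We prove that
$$
\mathbb E\Delta_k^2\le C(b_k^2+1/m)\qquad\text{for all }k\in\mathcal K. \tag{3}
$$
Together with Lemma 2, this gives (1).

Write $Z_k=\hat\phi_k-\mathbb E_1\hat\phi_k$. The triangle inequality gives $\Delta_k\le\beta_k+\xi$, where
$$
\beta_k=\max_{k'\in\mathcal K,\ k'\ge k}|\mathbb E_1\hat\phi_{k'}-\phi|,\qquad
\xi^2=\sum_{k'\in\mathcal K}\big(Z_{k'}^2-t_{k'}^2/16\big)_+.
$$
From (K) and the bounded density,
$$
|H_k|\le Ck,\qquad \sup_o\mathbb E_1|H_k(o,O)|\le C,\qquad \mathbb E_1H_k(O_1,O_2)^2\le Ck. \tag{4}
$$

*The bias.* On $\mathcal I$ we have $\beta_k\le C_Ab_k$. By (4), $|\mathbb E_1\hat\phi_k|\le C$ always. Since $\mathcal I$ has positive probability, (A) then forces $|\phi|\le C$. So $\beta_k\le C$ always, and
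$$
\mathbb E\beta_k^2\le C(b_k^2+1/m).
$$
It remains to show that $\mathbb E_1\xi^2\le C/m$.

*The terms $k_0$ and $k_1$.* Let $\bar H_k(o)=\mathbb E_1H_k(o,O)$, and let $D_k$ be the U-statistic with kernel
$$
H_k(o,o')-\bar H_k(o)-\bar H_k(o')+\mathbb E_1\bar H_k(O).
$$
Its terms for distinct unordered pairs are orthogonal, and each has second moment at most $Ck$ by (4). So we have the usual Hoeffding decomposition
$$
Z_k=\frac1m\sum_{i\le m}\big(\psi_k(O_i)-\mathbb E_1\psi_k(O)\big)-D_k,\qquad |\psi_k|\le C,\qquad \mathbb E_1D_k^2\le\frac{Ck}{m^2}. \tag{5}
$$
In particular, $\mathbb E_1Z_k^2\le C/m$ for $k=k_0,k_1$.

*The terms $k\ge k_2$.* Apply Lemma 1, with $a=\kappa B^2$, to the quadratic part of $\hat\phi_k$. Apply Hoeffding's inequality to the linear part, noting that $1/m\le k/m^2$. We obtain $c=c(d,\kappa,B,B_U)\ge e$ such that
$$
\mathbb P_1\big(Z_k^2>cku/m^2\big)\le c\,(e^{-u}+m^{-6})\qquad\text{for all }u\ge0.
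$$
Here the case $u<1$ is trivial, and the case $u>6\log m$ follows by monotonicity. Since $Z_k^2\le Cm^4$, integrating the tail gives
$$
\mathbb E_1\big(Z_k^2-t_k^2/16\big)_+\le\frac{c^2k}{m^2}\,e^{-w_k/(16c)}+\frac C{m^2}.
$$
Take $C_*=4\sqrt c$. For $k=k_2$, the first term on the right is
$$
c^2m^{-1}\ell^{-1}e^{-1/(16c\ell)}\le C/m.
$$
For each of the $O(\log m)$ points $k>k_2$, it is at most $c^2k_0/m^2=c^2m^{-1-\delta}$. Summing gives $\mathbb E_1\xi^2\le C/m$, which proves (3) and (1).

### 4.3 The three regimes

**(i)** Put $k^\circ=(m^2/\log m)^{d/(4\tau+d)}$. Then
$$
\frac{k^\circ\log m}{m^2}=(k^\circ)^{-4\tau/d}=\big(m/\sqrt{\log m}\,\big)^{-8\tau/(4\tau+d)}=:R_m.
$$
Since $1<2d/(4\tau+d)<2$, for large $m$ the grid contains a point $k>k_2$ in $[k^\circ,\varrho k^\circ]$. At this point, $t_k^2\le2\varrho C_L^2R_m$ and $k^{-4\tau/d}\le R_m$. Both $n_2^{-2f_2}$ and $1/m$ are $o(R_m)$. Apply (1) and use $m\sim n$.

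**(ii)** Apply (1) at $k=k_2$, where $t_k^2=1/(m\ell^2)$ and $b_k^2=o(1/m)$.

**(iii)** Now $b_{k_1}^2=o(1/m)$. By Lemma 2, Markov's inequality and (3),
$$
\mathbb P(\hat k>k_1)\le\mathbb P(4\Delta_{k_1}>t_{k_2})\le16\,m\ell^2\,\mathbb E\Delta_{k_1}^2\le C\ell^2\to0.
$$
On the event $\{\hat k\le k_1\}$,
$$
|\hat\phi-\hat\phi_{k_1}|\le t_{k_1}=(m\ell\log m)^{-1/2}=o(m^{-1/2}).
$$
By (A) and (5), the conditional bias of $\hat\phi_{k_1}$ and the term $D_{k_1}$ are both $o_P(m^{-1/2})$. Therefore
$$
\sqrt n(\hat\phi-\phi)=S_n+o_P(1),\qquad
S_n=\frac1{\sqrt m}\sum_{i\le m}\big(\psi_{k_1}(O_i)-\mathbb E_1\psi_{k_1}(O)\big).
$$
Since $|\psi_{k_1}|\le C$, for each fixed real $s$ we have
$$
\mathbb E_1e^{isS_n}=\Big(1-\frac{s^2V_n}{2m}+O(m^{-3/2})\Big)^m=e^{-s^2V_n/2}+O(m^{-1/2}),
$$
with nonrandom implied constants. Thus $S_n\to_dN(0,v)$ if and only if $\mathbb Ee^{-s^2V_n/2}\to e^{-s^2v/2}$ for all $s$. By the continuity theorem for Laplace transforms, this holds if and only if $V_n\to v$ in probability.

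Finally, assume (C). By the definition of $\psi_k$,
$$
|\psi_{k_1}(o)-\tilde L_1(o)|\le B\,\mathbb E_1\big[|K_{k_1}(x,X)|\,\big(|r_l(X)|+|r_r(X)|\big)\big].
$$
Integrate over $o$, using $\sup_y\mathbb E|K_{k_1}(X,y)|\le C$. This shows that $\psi_{k_1}-\tilde L_1\to0$ in $L_1(P)$, in probability. The difference is uniformly bounded, so the same holds in $L_2(P)$. Hence $\|\psi_{k_1}-L_1\|_{L_2(P)}\to0$ and $V_n\to\operatorname{Var}L_1(O)$, both in probability. ∎

## 5. Comparison with the printed statement

**The limiting variance.** The proof in [LMRT], in its treatment of the term $T_{13}$, uses two facts: that $\tilde L_1\to L_1$ in $L_2(P)$, and that the quadratic part of $\hat\phi_{k_1}$ has conditional variance $o(1/n)$. By (5), these imply our criterion $V_n\to\operatorname{Var}L_1$. Properties (A) and (B) alone do not imply it.

To see this, let $X$ be uniform, $Y$ bounded and $\varepsilon$ a fair random sign, all independent. Take
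$$
\phi=\mathbb EY,\qquad \tilde L_1=L_1=Y,\qquad \tilde L_l=\varepsilon,\qquad \tilde L_r=1.
$$
Every $\hat\phi_k$ is unbiased, so (A) holds for any $\tau$ and $f_2$, and (B) holds by (5). The wavelet projection preserves constants, so $\psi_k=Y-\varepsilon$. The limiting variance is therefore $\operatorname{Var}L_1+1$.

**Uniformity in $\theta$.** In (i) and (ii) we fix $\theta$, as the proof in [LMRT] does. By (1), the bounds are also uniform over all $\theta$ with the same $\tau$ and with $f_2$ exceeding its threshold by a fixed margin.

The margin is needed. Let $W$ equal the constant $f_2$, and take $\phi=0$, $\tilde L_1=n_2^{-W}$ and $\tilde L_l=\tilde L_r=0$. The risk is then $n_2^{-2f_2}$. Its supremum over $f_2>4\tau/(4\tau+d)$ exceeds the rate in (i) by a power of $\log n$.

**The factor $\ell$.** In (ii), $\ell$ is the value $\ell(m)$ used by the estimator. The statement in [LMRT] writes $\ell(n)$, and its proof treats the two as being of the same order.

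The lower bounds in [LMRT], and the verification of (A) for particular functionals, are separate results. They are neither used nor reproved here.
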